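\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{A direct proof of Juschenko's criterion\\ for groups acting on rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Juschenko found a condition on rigid stabilizers which prevents a class of groups of tree automorphisms from containing an elementary amenable group. We prove her theorem, together with its subexponential version, straight from the definitions. The proof uses no ordinals, no structure theory of elementary amenable groups and no wreath recursion. We also deduce in a few lines that finitely generated branch groups are not elementary amenable, and treat the Basilica and Grigorchuk groups.
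\end{abstract}

\section{Introduction}

Amenable groups, those which carry an invariant mean, go back to von Neumann \cite{vN}. He observed that finite and abelian groups are amenable, and that amenability survives four operations: passing to a subgroup, passing to a quotient, forming an extension, and forming a directed union. The groups which these operations produce from finite and abelian groups make up Day's class $EG$ of \emph{elementary amenable groups} \cite{Day}. Starting from groups of subexponential growth instead, one gets the larger class $SG$.

Groups acting on rooted trees showed that neither class contains all amenable groups. Grigorchuk's group has intermediate growth \cite{G84}, which puts it outside $EG$ by a result of Chou \cite{C}. The Basilica group lies outside $SG$ by Grigorchuk and \.Zuk \cite{GZ}, and is amenable by Bartholdi and Vir\'ag \cite{BV}. Juschenko \cite{J} then gave a general criterion, Theorem~\ref{main} below, which excludes the first group from $EG$ and the second from $SG$. She used it to prove Grigorchuk's conjecture that no finitely generated branch group belongs to $EG$. The just infinite case had been settled by Myropolska and Nagnibeda \cite{MN}.

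The proof in \cite{J} rests on Chou's description of $EG$ as the union of a transfinite hierarchy, each stage of which is closed under subgroups and quotients \cite{C}. It needs the analogous description of $SG$ as well. One takes a counterexample of least ordinal rank, and lowers the rank by a computation in wreath coordinates. The later work of Juschenko, Steinberg and Wesolek \cite{JSW} also argues with an ordinal rank, in the form given by Osin \cite{O}. Wesolek and Williams \cite{WW} characterize countable elementary amenable groups by a chain condition, but this is again a structure theorem which has to be proved first.

We show that no description of $EG$ or $SG$ is needed. Instead of studying the given class $\A$ of groups, we look at all groups which have no subquotient in $\A$, and check that the four operations preserve this property. For subgroups and quotients there is nothing to prove, for directed unions one lifts a finite generating set, and for extensions one evaluates a single commutator on a subtree. Both halves of the theorem follow at once, and the proof quotes no outside result. The deduction of Grigorchuk's conjecture also becomes shorter. In \cite{J} it takes three lemmas, which construct a branch quotient of each rigid stabilizer. We apply the criterion to the rigid stabilizers themselves, and find that it is enough for them to be non-trivial and finitely generated.

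\bigskip

{\bf Attribution:} Theorem~\ref{main}, Corollary~\ref{selfsim} and the three applications are due to Juschenko \cite{J}, apart from small gains in generality noted below. The commutator in our proof is a coordinate-free form of the one in \cite[Claim~2]{J}. It is a classical device for studying normal subgroups, used for instance in the proof of \cite[Theorem~4]{G00}. Lifting generators to handle directed unions is also standard. Our contribution is Claim~\ref{closed}, which replaces the hierarchy and the descent along it, and the shorter route to branch groups.

\section{Automorphisms of rooted trees}

Let $T$ be a rooted tree, not necessarily locally finite. For a vertex $v$, let $T_v$ be the subtree formed by $v$ and its descendants. Automorphisms fix the root, so they preserve levels. They act on the left, $e$ denotes the identity, and $[x,y]=xyx^{-1}y^{-1}$. As in \cite{J}, all actions are faithful.

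Let $G\le\aut(T)$. Restriction to $T_v$ is a homomorphism
$$p_v\colon \Stab_G(v)\longrightarrow\aut(T_v)$$
defined on the stabilizer of $v$. The \emph{rigid stabilizer} $\rist_G(v)$ is the subgroup of $\Stab_G(v)$ whose elements fix every vertex outside $T_v$. Thus $p_v$ is injective on $\rist_G(v)$, and $g\rist_G(v)g^{-1}=\rist_G(g(v))$ for $g\in G$. Distinct vertices of one level have disjoint subtrees, so
\begin{equation}\label{disjoint}
\text{if } g(v)\ne v, \text{ then } g\rist_G(v)g^{-1} \text{ fixes } T_v \text{ pointwise.}
\end{equation}

The following notation serves only for Corollary~\ref{selfsim} and the examples. In the tree $X^*$ of words over a finite alphabet $X$, we identify each $T_v$ with $X^*$ by deleting the prefix $v$. A tuple $(g_x)_{x\in X}$ denotes the automorphism which fixes the first level and acts as $g_x$ on $T_x$. When $X=\{0,1\}$, we write $\varepsilon$ for the involution which changes the first letter of a word. It satisfies $\varepsilon(g_0,g_1)\varepsilon=(g_1,g_0)$.

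\section{Elementary amenable groups}

Call a class of groups \emph{closed} if it is stable under subgroups, quotients, extensions and directed unions. By definition, $EG$ is the least closed class containing the finite groups and the abelian groups. The class $SG$ of \emph{elementary subexponentially amenable groups} is the least closed class containing every group whose finitely generated subgroups all have subexponential growth.

A group $E$ \emph{involves} a group $G$ if some subgroup of $E$ maps homomorphically onto $G$. This relation is transitive, as one sees by taking preimages. By lifting generators we also get:
\begin{equation}\label{lift}
\parbox{0.8\textwidth}{if $E$ involves a finitely generated group $G$, then some finitely generated subgroup of $E$ maps onto $G$.}
\end{equation}

Here is \cite[Theorem~1]{J}, without its assumption that the trees are locally finite.

\begin{theorem}\label{main}
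Let $\A$ be a class of finitely generated, infinite, non-abelian groups of automorphisms of rooted trees. Suppose that $\rist_G(v)$ involves a member of $\A$ whenever $G\in\A$ and $v$ is a vertex of the tree of $G$. Then no member of $\A$ lies in $EG$. If every member of $\A$ has exponential growth, then no member of $\A$ lies in $SG$.
\end{theorem}

\begin{proof}
Let $\C$ be the class of all groups which involve no member of $\A$.

\begin{claim}\label{closed}
The class $\C$ is closed.
\end{claim}

The theorem follows from the claim. Finite and abelian groups involve only finite and abelian groups, so they lie in $\C$, and therefore $EG\subseteq\C$. Suppose that the members of $\A$ have exponential growth. By \eqref{lift}, a group outside $\C$ has a finitely generated subgroup which maps onto one of them, and this subgroup has exponential growth too. Therefore $SG\subseteq\C$ in this case. Since every group involves itself, no member of $\A$ lies in $\C$.

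We now prove the claim. Subgroups and quotients of groups in $\C$ are in $\C$ by transitivity. Directed unions of groups in $\C$ are in $\C$ by \eqref{lift}, because a finitely generated subgroup of the union lies in one of its terms.

For extensions, let $N$ be a normal subgroup of $E$ with $N,E/N\in\C$. Suppose that a subgroup $H\le E$ has a homomorphism $\varphi$ onto some $G\in\A$. Then $M=\varphi(H\cap N)$ is normal in $G$, and $M\in\C$ because $N$ involves it. Also $M\neq\{e\}$, for otherwise $G$ would be a quotient of $H/(H\cap N)$, which embeds in $E/N$. So some $g\in M$ moves a vertex $v$. For each $h\in\rist_G(v)$, the commutator
$$[h,g]=h\cdot gh^{-1}g^{-1}$$
belongs to $M$, and by \eqref{disjoint} it agrees with $h$ on $T_v$. Hence $p_v(\Stab_M(v))$ contains $p_v(\rist_G(v))\cong\rist_G(v)$. Thus $M$ involves $\rist_G(v)$, and with it a member of $\A$. This contradicts $M\in\C$.
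\end{proof}

\begin{remark}\label{nontrivial}
In Theorem~\ref{main}, ``infinite, non-abelian'' can be replaced by ``non-trivial''. Indeed, under the weaker hypothesis take $G\in\A$, and let $g\in G$ move a vertex $v$. The subgroup $\rist_G(v)$ involves a member of $\A$, so it is non-trivial. By \eqref{disjoint} it is not normal, and so $G$ is not abelian. In particular $\rist_G(v)$ is a proper subgroup. If $G$ were finite, $\A$ would therefore have a member of smaller order. Hence $\A$ has no finite members.
\end{remark}

Taking a single group for $\A$ gives \cite[Corollary~3]{J}.

\begin{corollary}\label{selfsim}
Let $G\le\aut(X^*)$ be non-trivial and finitely generated, and let $K\le G$ be a subgroup such that
\begin{enumerate}[(i)]
\item $(k_x)_{x\in X}\in K$ whenever all $k_x$ are in $K$;
\item $G\le p_u(\Stab_K(u))$ for some vertex $u$.
\end{enumerate}
Then $G\notin EG$. If $G$ has exponential growth, then $G\notin SG$.
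\end{corollary}

\begin{proof}
By (i) and induction on the length of $v$, the group $\rist_K(v)$ contains a copy of $K$. By (ii), $K$ involves $G$. So Theorem~\ref{main} and Remark~\ref{nontrivial} apply to $\A=\{G\}$.
\end{proof}

\section{Applications}

\paragraph*{Branch groups.}
We begin with a statement which assumes neither transitivity nor finite index.

\begin{corollary}\label{rigid}
Let $G\le\aut(T)$, and suppose that $\rist_G(v)$ is non-trivial and finitely generated for every vertex $v$. Then $G\notin EG$. If all these subgroups have exponential growth, then $G\notin SG$.
\end{corollary}

\begin{proof}
Let $\A$ consist of the groups $R_v=\rist_G(v)$, where $R_v$ is regarded as a group of automorphisms of $T_v$. The rigid stabilizer in $R_v$ of a vertex $w\in T_v$ is $R_w$, so Theorem~\ref{main} and Remark~\ref{nontrivial} apply. When $v$ is the root, $R_v=G$.
\end{proof}

Now let $T$ be locally finite, with at least two children at every vertex. The rigid stabilizers of the vertices of level $n$ generate their direct product, denoted $\rist_G(n)$. A group $G\le\aut(T)$ is \emph{branch} if, for every $n$, it is transitive on level $n$ and $\rist_G(n)$ has finite index in $G$; see \cite{BGS}. The first assertion below is Grigorchuk's conjecture, proved in \cite{J}. The second comes from the same argument.

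\begin{corollary}
A finitely generated branch group $G$ is not in $EG$. If it has exponential growth, then it is not in $SG$.
\end{corollary}

\begin{proof}
Transitivity on levels makes $G$ infinite. Having finite index, $\rist_G(n)$ is infinite and finitely generated, and it has exponential growth if $G$ does. Its finitely many direct factors $\rist_G(v)$ are conjugate in $G$, so each of them has the same properties. Apply Corollary~\ref{rigid}.
\end{proof}

In the two remaining examples we verify Corollary~\ref{selfsim} for the subgroups $K$ chosen in \cite{J}. We write $G'$ for the commutator subgroup of $G$.

\paragraph*{The Basilica group.}
This is the group $G\le\aut(\{0,1\}^*)$ generated by
$$a=(e,b),\qquad b=(e,a)\varepsilon .$$
It has exponential growth by \cite{GZ}, where $a$ and $b$ are shown to generate a free semigroup.

\begin{corollary}
The Basilica group is not in $SG$, and hence not in $EG$.
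\end{corollary}

\begin{proof}
Take $K=G'$, the normal closure of $[a,b]$. We have
$$b^2=(a,a),\qquad [a,b]=(b^{-1},b),\qquad [b^2,a]=(e,[a,b]).$$
The second coordinates of $a$ and $b^2$ generate $G$. Conjugating $[b^2,a]$ by elements of $\langle a,b^2\rangle$ therefore gives $\{e\}\times K\le K$. Conjugating by $b$ then gives $K\times\{e\}\le K$, which proves (i). The elements $[a,b]^2=(b^{-2},b^2)$ and $(e,[a,b])$ of $K$ fix the vertex $11$, and their images under $p_{11}$ are $a$ and $b$. This proves (ii).
\end{proof}

\paragraph*{The first Grigorchuk group.}
This group $G$, introduced in \cite{G80}, is generated by
$$a=\varepsilon,\qquad b=(a,c),\qquad c=(a,d),\qquad d=(e,b).$$
Recall that these are involutions and that $\{e,b,c,d\}$ is a Klein four-group.

\begin{corollary}
The first Grigorchuk group is not in $EG$.
\end{corollary}

\begin{proof}
Let $K$ be the normal closure of $t=[a,b]=(ca,ac)$. For $L\le G$ put $L^*=p_1(\Stab_L(1))$, where $1$ is a vertex of the first level. The second coordinates of $aba=(c,a)$, $d$, $b$, $c$ generate $G$, so $G^*=G$. In particular, $L^*$ is normal in $G$ whenever $L$ is.

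Modulo $K$ we have $(abad)^2=(bd)^2=e$. Hence $K$ contains $(abad)^2=(c,ab)^2=(e,t)$. Conjugation by $\Stab_G(1)$ gives $\{e\}\times K\le K$, and conjugation by $a$ completes the proof of (i).

If a normal subgroup $L$ contains $t$, then $ac\in L^*$. The quotient $G/L^*$ is then generated by the images of $b,c,d$, so $G'\le L^*$. Thus $K^*$ contains $G'$, and in particular $t$ and $[a,d]=(b,b)$. It follows that $K^{**}$ contains $G'$ and $b$, and so contains $(c,a)$, $(b,b)$ and $(a,c)$. Therefore $K^{***}=p_{111}(\Stab_K(111))$ contains $a$, $b$ and $c$, which proves (ii).
\end{proof}

\end{document}
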